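\documentclass[twocolumn,amsmath,amssymb,prl]{revtex4}
\usepackage{bm}
\begin{document}
\title{Clustering beyond the Borel sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the non-analytic part of the Lyapunov exponents of inertial
particles in a three-dimensional incompressible flow with short correlation
time. These exponents are known as divergent series in the inertia parameter
$\epsilon$. We find that Borel summation gives $\lambda_1$ and
$\lambda_1+\lambda_2+\lambda_3$ correctly at order $\exp(-1/6\epsilon^2)$,
whereas $\lambda_2$ and $\lambda_3$ contain additional terms
$\pm\chi\exp(-1/6\epsilon^2)$ in units of the damping rate, with
$\chi=6\cosh(\sqrt3\pi/2)/\cosh(\sqrt{23}\pi/2)$. We also obtain the
coefficients of the three series at large order, and a parity rule for
any dimension and compressibility. The presence or absence of the extra
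terms is proved for each time discretisation of a three-dimensional flow of
finite duration. The long-time limit and the constants are derived
semiclassically, and are tested against an exactly solvable case and the
known coefficients.
\end{abstract}
\maketitle

This letter concerns heavy particles carried by a random incompressible
flow. Because of their inertia they cluster, and the strength of the effect
is measured by the Lyapunov exponents of their trajectories. When the
correlation time of the flow is short, the exponents in units of the viscous
damping rate $\gamma$ depend on a single parameter $\epsilon$, which
measures the inertia.

Our knowledge of this dependence rests on the work of Duncan, Mehlig,
\"Ostlund and Wilkinson \cite{Dun05}. They expanded the three leading
exponents in powers of $\epsilon^2$ and summed the divergent series by the
Pad\'e-Borel method. The sums agreed with simulations at moderate $\epsilon$,
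except that $\lambda_2$ appeared to contain a non-analytic term which the
summation does not reproduce.

In this letter we determine that term in closed form. We show that
$\lambda_3$ contains the same term with the opposite sign, and that
$\lambda_1$ and the rate of volume contraction contain no such term. Before
deriving these results we recall what is known about the problem.

In one dimension the exponent and the rate of caustic formation are the real
and imaginary parts of a single analytic function \cite{Wil03}, which follows
from Halperin's solution for a white-noise potential \cite{Hal65}. In two
dimensions the series for $\lambda_1$ is that of an Airy-function expression
\cite{Pit02}, but simulations depart from it \cite{Meh04,Hor05}. For three
dimensions, Wilkinson {\it et al.} \cite{Wil07} used a WKB argument to
conjecture corrections of the form $C_j\exp(-1/6\epsilon^2)$. To our
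knowledge neither the amplitudes $C_j$ nor the reason why the exponents
behave differently has been found (for a review see \cite{Gus16}).
Multichannel problems with Hermitean white noise have recently been solved
exactly \cite{Fyo26,Gra26}. These solutions do not cover an incompressible
flow, whose velocity gradient is not symmetric.

We set $\gamma=1$ and $g=\epsilon^2$. The sum
$\Sigma_k=\lambda_1+\dots+\lambda_k$ is the growth rate of the logarithm of
the length, area or volume spanned by $k$ small separations. The dimension
deficit of the particle distribution is $\Delta=-\Sigma_3/|\lambda_3|$, and
the caustic rate $J$ is the rate at which the volume passes through zero.
The series of Ref.~\cite{Dun05} give $\Sigma_k\sim\sum_n c_n^{(k)}g^n$ with
\begin{eqnarray}
\Sigma_1&\sim&3g-29g^2+564g^3-14977g^4\nonumber\\
&&+488784g^5-18670570g^6+\cdots\nonumber\\
\Sigma_2&\sim&3g-21g^2+\tfrac{669}{2}g^3-\tfrac{15673}{2}g^4\nonumber\\
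&&+\tfrac{709079}{3}g^5-\tfrac{310486811}{36}g^6+\cdots\nonumber\\
\Sigma_3&\sim&-30g^2-60g^3-10730g^4\nonumber\\
&&-62030g^5-\tfrac{206062265}{18}g^6+\cdots .
\label{series}
\end{eqnarray}
Their Borel sums are
\begin{equation}
{\cal B}_k=\frac1g\int_{\cal C}{\rm d}s\,{\rm e}^{-s/g}B_k(s),\quad
B_k(s)=\sum_n\frac{c^{(k)}_ns^n}{n!},
\label{borel}
\end{equation}
where $B_k$ is continued analytically along a path ${\cal C}$ just above the
positive real axis. We stop ${\cal C}$ a fixed distance beyond the action
$S_0$ defined below, because the rest of the path contributes only
exponentially smaller terms. The method of Ref.~\cite{Dun05} approximates
${\rm Re}\,{\cal B}_k$.

Why should this work for some exponents and fail for others? At a caustic the
flow of the particles collapses one direction. The logarithm of the volume
then has a logarithmic singularity. Continued past the caustic, it acquires
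only an imaginary part. The logarithm of an area, averaged over orientations,
has instead a kink, and its continuation follows the wrong side of the kink.
We now make this precise.

We use the linearised equation of motion of Ref.~\cite{Dun05} in the
white-noise limit,
\begin{eqnarray}
&&\delta\ddot{\bm r}=-\delta\dot{\bm r}+{\bf F}(t)\,\delta{\bm r},
\label{eom}\\
&&\langle F_{ij}(t)F_{kl}(t')\rangle=2g\,C_{ijkl}\,\delta(t-t'),\nonumber\\
&&C_{ijkl}=\Gamma\delta_{ik}\delta_{jl}
+c\,(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}),\nonumber
\end{eqnarray}
with Gaussian ${\bf F}$ and $c=(1-\Gamma)/2$. In $d$ dimensions $\Gamma$
ranges from $1/3$ for potential flow to $(d+1)/(d-1)$ for incompressible
flow. The series (\ref{series}) refer to $d=3$, $\Gamma=2$. We take $d=3$
until further notice.

First let the flow act only for a time $T=N\delta t$, through an even number
$N$ of kicks: ${\bf F}(t)=\sum_j{\bf F}_j\,\delta(t-j\delta t)$. The
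probability density of the kicks is proportional to ${\rm e}^{-S/g}$, with
action
\begin{equation}
S=\frac{1}{4\delta t}\sum_j{\bf F}_j\cdot C^{-1}{\bf F}_j,
\end{equation}
the inverse being taken on the range of $C$. Particles which start at rest
eventually come to rest again, with
$\delta{\bm r}(\infty)={\bf M}\,\delta{\bm r}(-\infty)$. The matrix ${\bf M}$
is a polynomial in the kicks. Following Newman \cite{New86}, let
$\Phi_k({\bf M})$ be the logarithm of the factor by which ${\bf M}$ expands a
$k$-dimensional element, averaged over its orientations. Then $\Sigma_k$ is
the limit of $\langle\Phi_k\rangle/T$ as $T\to\infty$ and $\delta t\to0$. In
the next three steps $N$ and $\delta t$ are fixed, and $B_k$, ${\cal B}_k$
refer to the series for $\langle\Phi_k\rangle$.

The first step locates the singularities. The function $\Phi_k$ is analytic
wherever $D=\det{\bf M}\neq0$. Setting
$\delta{\bm r}={\rm e}^{-t/2}{\bm u}$ turns (\ref{eom}) into
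\begin{equation}
{\cal H}{\bm u}=0,\qquad {\cal H}=-\partial_t^2+\tfrac14+{\bf F}(t),
\end{equation}
and $D=0$ exactly when there is a solution which decays at both ends. Write
${\bm u}_j={\bm u}(j\delta t)$ and
$Q=\int{\rm d}t\,(|\dot{\bm u}|^2+|{\bm u}|^2/4)$. Since
$C_{ijkl}u_iu_ju_ku_l=|{\bm u}|^4$, the Cauchy-Schwarz inequality gives
\begin{equation}
Q=-\sum_j{\bm u}_j\cdot{\bf F}_j{\bm u}_j
\le2\Big(S\,\delta t\sum_j|{\bm u}_j|^4\Big)^{1/2}.
\label{cs}
\end{equation}
Hence $S\ge S_0$, where $S_0$ is the minimum of
$Q^2/(4\delta t\sum_j|{\bm u}_j|^4)$ over all ${\bm u}$. Replacing ${\bm u}$
by $|{\bm u}|{\bf n}$, with ${\bf n}$ a fixed unit vector, does not increase
$Q$. It follows that the minimisers are ${\bm u}=\psi(t){\bf n}$ with
$\psi>0$. Equality in (\ref{cs}) requires
\begin{equation}
{\bf F}_j\propto-\psi(j\delta t)^2
\big[{\bf n}{\bf n}^{\rm T}+c\,({\bf 1}-{\bf n}{\bf n}^{\rm T})\big].
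\label{opt}
\end{equation}
With the appropriate amplitude, ${\cal H}{\bm u}=0$ is the Euler-Lagrange
equation of the minimisation, so $S_0$ is attained, and only by kicks of this
form.

Along ${\bf n}$ the zero mode is the ground state. Since $c<1$, the operator
${\cal H}$ is strictly positive in the transverse directions. So
${\bf M}={\rm diag}(0,\mu,\mu)$ with $\mu>0$. If all kicks are scaled up by a
common factor, the ground-state energy crosses zero with negative slope, and
so does $D$. By compactness there is therefore an $S_1>S_0$ with the following
property. In the ball $S\le S_1$, the points with $D\le0$ lie near the
minimisers, and each ray from the origin crosses $D=0$ at most once,
transversally.

The second step finds the form of the singularities. Near the minimisers let
$\sigma_2,\sigma_3$ be the two large singular values of ${\bf M}$. The signed
small one, $\sigma=D/\sigma_2\sigma_3$, is analytic in ${\bf M}$. Describe the
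direction of a line, or the normal to a plane, by its azimuth $\phi$ and by
the cosine $w$ of its angle to the collapsing direction. The squared expansion
factors of length and area are
\begin{eqnarray}
&&\sigma^2w^2+(\sigma_2^2\cos^2\!\phi+\sigma_3^2\sin^2\!\phi)(1-w^2),
\nonumber\\
&&\sigma_2^2\sigma_3^2w^2
+\sigma^2(\sigma_3^2\cos^2\!\phi+\sigma_2^2\sin^2\!\phi)(1-w^2).\nonumber
\end{eqnarray}
As $w$ is uniform on $[0,1]$, we need two integrals:
\begin{eqnarray}
&&\tfrac12\int_0^1\!{\rm d}w\,\log(1-w^2+\xi^2w^2)\nonumber\\
&&\quad=\Big(1-\frac1q\Big)\log|\xi|+\frac{\log(1+q)}{q}-1,\nonumber\\
&&\tfrac12\int_0^1\!{\rm d}w\,\log\big(w^2+\xi^2(1-w^2)\big)\nonumber\\
&&\quad=\frac{\pi|\xi|}{2q}-\frac{\xi\arcsin\xi}{q}-1,
\label{ints}
\end{eqnarray}
where $q=\sqrt{1-\xi^2}$. In each case $\xi/\sigma$ is a positive function of
$\phi$, equal to $1/\mu$ at the minimisers. The average over $\phi$ is
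symmetric in $\sigma_2,\sigma_3$ and hence analytic in ${\bf M}$. Thus
\begin{eqnarray}
&&\Phi_1=a_1+b_1\log|D|,\qquad\Phi_2=a_2+b_2|D|,\nonumber\\
&&\Phi_3=\log|D|,
\label{sing}
\end{eqnarray}
with real analytic $a_k$, $b_k$ and $b_2>0$.

The third step compares $\langle\Phi_k\rangle$ with its Borel sum, using the
idea that the Borel variable is the action \cite{tHo79}. Let $2p$ be the
number of independent Gaussian variables, and $\bar\Phi_k(s)$ the mean of
$\Phi_k$ over the sphere $S=s$. In polar coordinates
\begin{equation}
\langle\Phi_k\rangle=\int_0^\infty\!{\rm d}s\,
\frac{s^{p-1}{\rm e}^{-s/g}}{g^p\,(p-1)!}\,\bar\Phi_k(s).
\label{polar}
\end{equation}
The function $\bar\Phi_k$ is analytic at $s=0$, and comparing Taylor
coefficients gives $B_k=\partial_s^{p-1}(s^{p-1}\bar\Phi_k)/(p-1)!$.

Now continue $\Phi_k$ along each ray, with $s$ slightly above the real axis,
and call the result $\Phi_k^+$. The zeros of $D$ near the segment
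$0\le s\le S_1$ are real and simple. So by (\ref{sing}) and compactness the
continuation exists in a strip whose width is independent of the ray. This
continues $\bar\Phi_k$, and hence $B_k$, along ${\cal C}$ as far as
${\rm Re}\,s=S_1$. Where $D>0$ we have $\Phi_k^+=\Phi_k$. Where $D<0$,
$\log|D|$ is replaced by $\log|D|-{\rm i}\pi$, and $|D|$ by $-|D|$.

Integrating (\ref{borel}) by parts $p-1$ times gives (\ref{polar}) with the
continued $\bar\Phi_k$, integrated along ${\cal C}$. Lower ${\cal C}$ onto the
real axis. The boundary terms, the short vertical end of the path, and the
part $s>S_1$ of (\ref{polar}) are all $O({\rm e}^{-S'/g})$ for any $S'$ between
$S_0$ and $S_1$, because the singularities of $\Phi_k$ are at worst
logarithmic. We obtain
\begin{eqnarray}
&&\langle\Phi_k\rangle-{\cal B}_k
=\big\langle\Theta_k\,{\bf 1}_{D<0,\,S<S_1}\big\rangle+O({\rm e}^{-S'/g}),
\label{exact}\\
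&&\Theta_1={\rm i}\pi b_1,\qquad\Theta_2=2b_2|D|,\qquad\Theta_3={\rm i}\pi.
\nonumber
\end{eqnarray}
This proves the following for every even $N$ and every $\delta t$.
{\it For $k=1$ and $k=3$, $\langle\Phi_k\rangle$ equals
${\rm Re}\,{\cal B}_k$ up to $O({\rm e}^{-S'/g})$, with $S'>S_0$. For $k=2$
the Borel transform is regular at $S_0$, and yet $\langle\Phi_2\rangle$ exceeds
${\rm Re}\,{\cal B}_2$ by $\exp[-(S_0+o(1))/g]$.}

We now turn to the limit $\delta t\to0$, $T\to\infty$. From here on the
derivation is semiclassical rather than rigorous. We evaluate (\ref{exact}) by
the optimal-fluctuation method \cite{Zit66}, and keep the term proportional to
$T$ for $1\ll T\ll1/g$. We assume, without proof, that the error estimates
hold per unit time in this limit. This is the usual dilute-instanton
assumption. It is natural here because $\langle\Phi_k\rangle$ is exactly
additive over independent isotropic factors of ${\bf M}$ \cite{New86}, and
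because two separate events cost twice the action. We test it below. It is
convenient to let $d$ be arbitrary.

Up to translation in time, the minimiser becomes
$\psi=\frac12{\rm sech}(t/2)$, with $\int\psi^2{\rm d}t=1$ and
$\int\psi^4{\rm d}t=1/6$. Taking ${\bf n}={\bf e}_1$,
\begin{equation}
{\bf F}=-2\psi^2\,{\rm diag}(1,c,\dots,c),\qquad S_0=\tfrac16 .
\end{equation}
The solution of $(-\partial_t^2+\frac14-x\psi^2)u=0$ which starts as
${\rm e}^{t/2}$ ends as $W(x){\rm e}^{t/2}$, where the P\"oschl-Teller
coefficient is
\begin{equation}
W(x)=\prod_{n\ge1}\Big(1-\frac{x}{n(n+1)}\Big)
=-\frac{\cos\pi\sqrt{x+1/4}}{\pi x}.
\end{equation}
Thus $\mu=W(2c)$, $W(2)=0$ and $W'(2)=-1/6$. For the operator
$K=\psi(-\partial_t^2+\frac14-2c\psi^2)^{-1}\psi$, the Gelfand-Yaglom formula
gives $\det(1-xK)=W(2c+x)/\mu$.

To leading order $\sigma$ equals the small eigenvalue of ${\cal H}$, since
both vanish together and both vary by $\int\psi^2\delta F_{11}{\rm d}t$.
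Second-order perturbation theory then gives
\begin{equation}
\sigma\simeq\sigma_\parallel-\sum_{j=2}^d(F_{1j},KF_{j1}),
\label{second}
\end{equation}
where $\sigma_\parallel$ is the eigenvalue of the one-dimensional problem with
potential $F_{11}$. The other fluctuations enter at higher order. The density
of $\sigma_\parallel$ per unit time is the tail of Halperin's density of
states \cite{Hal65}, namely
$(2\pi g)^{-1}\exp[(\sigma_\parallel-\frac16)/g]$. Each transverse direction
therefore multiplies the density of $\sigma$ by the average of
$\exp[(F_{1j},KF_{j1})/g]$.

The combinations $(F_{1j}\pm F_{j1})/2$ are independent white noises, with
intensities $g(1-c)$ and $g(\Gamma-c)$. So this average is
\begin{equation}
\det[1-2(1-c)K]^{-1/2}\,\det[1+2(\Gamma-c)K]^{-1/2}.
\end{equation}
The second determinant is $W(2-4\Gamma)/\mu$. The first is $W(2)/\mu=0$,
because rotating ${\bf n}$ through an angle $\theta$ produces the zero mode
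$-2(1-c)\psi^2\theta$. The Gaussian measure of this mode is
$[(1-c)/3\pi g]^{1/2}{\rm d}\theta$. With the zero removed the determinant is
$-2(1-c)W'(2)/\mu=(1-c)/3\mu$. Each transverse direction thus contributes
$\mu\,{\rm d}\theta/\sqrt{\pi gW(2-4\Gamma)}$.

The directions $\pm{\bf n}$ are equivalent, so we integrate over half the
sphere, whose area is $\pi^{d/2}/(\frac d2-1)!$ (factorials denote Gamma
functions). The density of $\sigma$ per unit time is then
$(J/g)\,{\rm e}^{\sigma/g}$, with
\begin{equation}
J\simeq\frac{{\rm e}^{-1/6g}}{2\sqrt\pi\,(\frac d2-1)!}
\left[\frac{\mu^2}{g\,W(2-4\Gamma)}\right]^{(d-1)/2}.
\label{rate}
\end{equation}
This is the caustic rate, since each event with $\sigma<0$ turns the volume
element inside out.

For $d=3$, Eq.~(\ref{ints}) gives $\Theta_1\simeq-{\rm i}\pi\xi^2/2$ and
$\Theta_2\simeq\pi|\xi|$, with $\xi=\sigma/\mu$. The mean of $|\sigma|^m$ over
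the events is $m!\,g^m$. Hence
\begin{eqnarray}
\Sigma_1-{\cal B}_1&\simeq&-{\rm i}\pi(g/\mu)^2J,\nonumber\\
\Sigma_2-{\cal B}_2&\simeq&\pi(g/\mu)J,\nonumber\\
\Sigma_3-{\cal B}_3&\simeq&{\rm i}\pi J .
\label{three}
\end{eqnarray}
For incompressible flow $\mu=W(-1)=\cosh(\sqrt3\pi/2)/\pi$ and
$W(-6)=\cosh(\sqrt{23}\pi/2)/6\pi$. Let $\lambda_j^{\rm B}$ be the real part
of the Borel sum of the series for $\lambda_j$. Taking differences in
(\ref{three}) and restoring $\gamma$, we find
\begin{eqnarray}
\lambda_1&=&\lambda_1^{\rm B},\nonumber\\
\lambda_2&=&\lambda_2^{\rm B}
+\gamma\chi\,{\rm e}^{-1/6\epsilon^2}[1+O(\epsilon^2)],\nonumber\\
\lambda_3&=&\lambda_3^{\rm B}
-\gamma\chi\,{\rm e}^{-1/6\epsilon^2}[1+O(\epsilon^2)],\nonumber\\
\chi&=&\frac{6\cosh(\sqrt3\,\pi/2)}{\cosh(\sqrt{23}\,\pi/2)}\approx0.0490,
\label{main}
\end{eqnarray}
up to terms exponentially smaller than ${\rm e}^{-1/6\epsilon^2}$. These
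equations are our principal result. By (\ref{exact}), the absence of a
correction to $\lambda_1$ and the cancellation between $\lambda_2$ and
$\lambda_3$ hold to all orders in the prefactor. The correction is easier to
see in $\lambda_2\approx8\gamma\epsilon^4$ than in
$\lambda_3\approx-3\gamma\epsilon^2$, which accounts for the observation in
Ref.~\cite{Dun05}. We have not calculated the $O(\epsilon^2)$ terms, which may
be substantial when $\epsilon\approx0.3$.

The calculation extends to any $d$. Put $m=d-k$, and let $y$ be the distance of
${\bf n}$ from a random $k$-plane. For $m\ge1$ its density near zero is
$mb\,y^{m-1}$, with $b=(\frac d2-1)!/[(\frac m2)!(\frac k2-1)!]$. The squared
expansion factor is proportional to $y^2+\xi^2(1-y^2)$. The leading singular
part of $\Phi_k$ is therefore $(-1)^{m/2}b\,\xi^m\log|\xi|$ for even $m$
(including $m=0$), and $(-1)^{(m-1)/2}\pi b|\xi|^m/2$ for odd $m$. As before,
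\begin{equation}
\Sigma_k-{\cal B}_k\simeq{\rm i}\pi\,m!\,b\,
\Big(\frac{-{\rm i}g}{\mu}\Big)^{m}J .
\label{parity}
\end{equation}
So the Borel sum misses a real term exactly when $d-k$ is odd. This explains
why it fails for $\lambda_1$ in two dimensions \cite{Meh04,Hor05} and succeeds
in three \cite{Wil07}.

We can test the long-time limit at $\Gamma=1/2$, where $\lambda_1$ can be
found exactly. Let $X-\frac12$ and ${\bm Y}$ be the longitudinal and
transverse components of $\delta\dot{\bm r}/|\delta{\bm r}|$. They have drifts
$\frac14-X^2+Y^2$ and $-2X{\bm Y}$, and diffusion constants $g$ and $g/2$.
Following Grabsch's solution of the Hermitean problem \cite{Gra26}, put
\begin{equation}
f=h^{d-1}\exp\!\big[-\big(hX^2-h^2X+hY^2+\tfrac{h^3}3-\tfrac h4\big)/g\big].
\end{equation}
The Fokker-Planck operator maps $f$ to $\partial_h[h(2X-h)f]$, so the
stationary density is proportional to $\int_0^\infty f\,{\rm d}h$. Integrating
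over $X$ and ${\bm Y}$ gives $\lambda_1=(\langle h\rangle-1)/2$, where $h>0$ has
weight $h^{d/2-1}\exp[(h/4-h^3/12)/g]$.

The steepest-descent path through $h=1$ yields the Borel sum, and has total
weight $\sqrt{4\pi g}\,{\rm e}^{1/6g}$. The remaining path leaves $h=0$ along
the negative axis, and has weight
${\rm e}^{-{\rm i}\pi d/2}(\frac d2-1)!\,(4g)^{d/2}$. Their ratio, multiplied
by $-1/2$, is
\begin{equation}
\lambda_1-{\cal B}_1\simeq-\frac{(-{\rm i})^d}{2}\,
\frac{(d-1)!}{(\frac{d-1}2)!}\,g^{(d-1)/2}\,{\rm e}^{-1/6g}.
\end{equation}
This agrees with (\ref{rate}) and (\ref{parity}) for every $d$, in phase, power
and amplitude, because $\mu=W(0)=1$ when $\Gamma=1/2$.

A second test uses the incompressible series themselves. By the dispersion
relation \cite{Ben73}, the positive axis contributes
$\pi^{-1}\int_0{\rm d}g\,g^{-n-1}{\rm Im}\,{\cal B}_k$ to $c_n^{(k)}$ at large
$n$. According to (\ref{three}) this is $-0.038\times6^{n+1}n!$ for $k=3$, and
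zero for $k=2$. Set $A_n=c^{(k)}_n/(6^{n+1}n!)$ and remove the alternating part
by forming $(A_4+2A_5+A_6)/4$. The coefficients (\ref{series}) give $-0.034$ for
$k=3$ and $-0.0001$ for $k=2$.

The alternating part can be calculated too; it is not needed for
(\ref{main}). It comes from a complex saddle point which governs $g=-g'<0$, and
we assume that no other saddle competes with it. Use the basis
${\bf v}_{1,2}=({\bf e}_1\pm{\rm i}{\bf e}_2)/\sqrt2$, ${\bf v}_3={\bf e}_3$.
Then $F_{11}$ has intensity $2g'$. For $j=2,3$, the pairs $F_{11},F_{jj}$ and
$F_{1j},F_{j1}$ both have covariance $2g'\eta_j$, with $\eta_2=-3/2$ and
$\eta_3=1/2$, while $F_{1j}$ and $F_{j1}$ have zero variance. The saddle is
${\bf F}=-2\psi^2{\rm diag}(1,\eta_2,\eta_3)$, and there
${\bf M}={\rm diag}(0,W(-3),W(1))$.

By (\ref{second}), direction $j$ contributes the factor
$W(2\eta_j)/W(4\eta_j)$. For $j=3$ there is a complex zero mode
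$F_{31}=-\psi^2\theta$, produced by
${\bf v}_1\to{\bf v}_1+\theta{\bf v}_3$. Its measure is
${\rm d}^2\theta/6\pi g'$, the reduced determinant is $1/[6W(1)]$, and
$\int{\rm d}^2\theta=2\pi$. The analogue of $J$ is therefore
$W(1)W(-3)\,{\rm e}^{-1/6g'}/[\pi g'W(-6)]$, which settles $k=3$.

For $k=1,2$ we must allow for two small singular values. After rotating away
the couplings to ${\bf v}_3$, write $x=M_{11}$, $\alpha=M_{12}$ and
$\alpha'=M_{21}$, so that the variable in (\ref{second}) is
$\sigma=x-\alpha\alpha'/W(-3)$. A unit vector at azimuth $\phi$ in the
$1$--$2$ plane has an image of squared length
\begin{equation}
P=(x+\alpha{\rm e}^{-2{\rm i}\phi})(W(-3)+\alpha'{\rm e}^{2{\rm i}\phi}).
\end{equation}
The leading singular parts of $\Phi_2$ and $\Phi_1$ are the azimuthal means of
$\frac12\log P$ and, by (\ref{ints}), $\pi\sqrt P/[2W(1)]$. Now $x$ depends on
$F_{12}$ and $F_{21}$ through a Volterra form, whose determinant is unity. Its
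density is thus that of $\sigma$ without the factor $W(-3)/W(-6)$. Comparing
the two densities gives $\langle\alpha\alpha'\rangle=g'[W(-3)-W(-6)]$.
Absorbing $\alpha$ into $x$ under the weight ${\rm e}^{x/g'}$ then replaces $P$
by $xW(-6)$. Combining both saddles, we obtain for $n\to\infty$
\begin{eqnarray}
c_n^{(1)}&\simeq&(-1)^{n+1}\sqrt{\frac{W(-6)}{16\pi}}\;
6^{n+1/2}\,(n-\tfrac12)!,\nonumber\\
c_n^{(2)}&\simeq&(-1)^{n+1}\frac{W(1)}{2\pi}\;6^{n+1}\,n!,\label{large}\\
c_n^{(3)}&\simeq&-\frac{W(-1)^2+(-1)^nW(1)W(-3)}{\pi W(-6)}\;6^{n+1}\,n!.
\nonumber
\end{eqnarray}
The ratios of the coefficients (\ref{series}) to these expressions are
\begin{center}
\begin{tabular}{c|ccc}
&$n=4$&$n=5$&$n=6$\\\hline
$k=1$&0.41&0.49&0.57\\
$k=2$&0.89&0.89&0.91\\
$k=3$&1.02&0.57&1.01
\end{tabular}
\end{center}
No parameter has been fitted. For $k=3$ the two saddles partly cancel at odd
$n$, which magnifies the corrections. For $k=1$ the ratio rises steadily, but
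six terms are too few for a sharp test.

Let us return to the caustics. The last line of (\ref{three}) says that
\begin{equation}
{\cal B}_3=\lambda_1+\lambda_2+\lambda_3-{\rm i}\pi J,
\label{unify}
\end{equation}
and by (\ref{exact}) this too holds up to exponentially smaller terms. The
series for the rate of volume contraction thus also determines the caustic
rate: it is contained in the imaginary part, which the usual prescription
discards. For incompressible flow (\ref{rate}) gives
$J\simeq0.038\,\epsilon^{-2}{\rm e}^{-1/6\epsilon^2}$. The apparent action of
this law is $1/6-\epsilon^2$, which near $\epsilon=0.2$ equals the value $1/8$
fitted in Ref.~\cite{Dun05}.

Finally, we compare these results with the earlier work cited above.
Equation (\ref{unify}) is the three-dimensional counterpart of the exact
one-dimensional relation \cite{Hal65,Wil03}. The action $1/6$ was anticipated
in Ref.~\cite{Wil07}; what we add is the amplitudes in (\ref{main}), the
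cancellations and the rule (\ref{parity}). Series whose Borel sums miss the
exact answer are known in quantum mechanics, where complex instantons are
responsible \cite{Gra15}. Here the instanton is real, and it escapes the series
for $\lambda_1+\lambda_2$ because it produces a kink rather than a branch
point.

Our conclusions are as follows. First, the Borel sum gives $\lambda_1$ and the
numerator of the dimension deficit $\Delta$ to an accuracy beyond
${\rm e}^{-1/6\epsilon^2}$. Second, $\lambda_2$ and $\lambda_3$ require the
equal and opposite corrections (\ref{main}). Third, the contraction of volumes
and the formation of caustics, which are the two mechanisms of clustering, are
described by the real and imaginary parts of one function. Fourth, the same
calculation gives the growth (\ref{large}) of all three series. The structure
behind the first three statements is proved in (\ref{exact}) for every
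discretised flow of finite duration. A rigorous proof that the estimates are
uniform in the white-noise and long-time limits remains open.

\end{document}
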